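\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vv}{\bm{\mathrm{v}}}
\newcommand{\ww}{\bm{\mathrm{w}}}
\newcommand{\bb}{\bm{\mathrm{b}}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vanishing viscosity for the aggregation equation]
{A short proof of the vanishing viscosity limit for the aggregation
equation with Newtonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


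\begin{abstract}
Cozzi, Gie, and Kelliher established the vanishing viscosity limit for a
generalized aggregation equation with Newtonian potential, with rates for
the velocity in $H^1$ and for the density in $L^2$ and $L^\infty$. We
derive all of these rates from one estimate, which compares the viscous
density to the inviscid density smoothed by the heat kernel. The argument
requires only Lipschitz, compactly supported data, and improves the
$L^\infty$ rate to $(\nu t)^{1/2}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

\noindent Let $d\ge 2$ and let $\Phi$ be the Newtonian potential on
$\R^d$, normalized by $\Delta\Phi=\delta$. This paper concerns the limit as
$\nu\to0$ of
\begin{align*}
(GAG_\nu)\quad
\left\{
\begin{array}{l}
\partial_t\rho^\nu+\vv^\nu\cdot\nabla\rho^\nu
   =\sigma_2(\rho^\nu)^2+\nu\Delta\rho^\nu,\\
\vv^\nu=\sigma_1\nabla\Phi*\rho^\nu,\\
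\rho^\nu(0)=\rho_0.
\end{array}
\right.
\end{align*}
The real numbers $\sigma_1\ne0$ and $\sigma_2$ are fixed, and the density
$\rho^\nu$ may change sign. The choice $(\sigma_1,\sigma_2)=(-1,1)$ gives
the aggregation equation, which for $\nu>0$ is the parabolic-elliptic
Keller--Segel model of chemotaxis.

The family $(GAG_\nu)$ was introduced by Cozzi, Gie, and Kelliher in
\cite{CGK}. Their main result is made up of Theorems 6.2, 7.1, and 8.2 of
that paper (all numbering refers to the arXiv version). To state it, put
\[
\mu=\rho^\nu-\rho^0,\qquad \ww=\vv^\nu-\vv^0=\sigma_1\nabla\Phi*\mu .
\]
Suppose that $\rho_0$ has compact support and lies in $C^\alpha$ for some
$\alpha>1$, and that $T>0$ satisfies
\begin{equation}\label{e:T}
\abs{\sigma_2}\,\norm{\rho_0}_{L^\infty}T<1 .
\end{equation}
Then for $0<\nu\le1$ and $0\le t\le T$,
\begin{align*}
(VV):&\quad
\norm{(\ww-\bth^\nu)(t)}_{H^1}^2+\norm{\mu(t)}_{L^2}^2
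  +\nu\int_0^t\norm{\mu(s)}_{H^1}^2\,ds\le C\nu t,\\
&\quad \norm{\bth^\nu(t)}_{C^k}\le C_k\nu^{1/2}t^{3/2}
  \quad\text{for all }k\ge0,\\[1mm]
(VV)_\infty:&\quad
\norm{\mu(t)}_{L^\infty}\le C(\nu t)^{\frac{2\beta}{2\beta+d}}
  \quad\text{for all }\beta\in(0,1).
\end{align*}
Here $\bth^\nu$ is an explicit corrector (Definition~\ref{D:Corrector}),
which is zero if $d\ge3$ or $\sigma_1+\sigma_2=0$. The time integral
contains only $\mu$ in Theorem 6.2 of \cite{CGK} and only $\nabla\mu$ in
Theorem 7.1; we have included both.

The proof of $(VV)$ in \cite{CGK} couples an energy estimate for $\mu$ to
one for $\ww$. It is carried out a second time, with the corrector, when
$\ww$ has infinite energy, and it draws on an inductive bound on the tails
of $\rho^\nu$ and on weighted estimates for the logarithmic potential. For
$(VV)_\infty$, a H\"older norm of $\rho^\nu$ is bounded uniformly in $\nu$
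by Littlewood--Paley theory, and one then interpolates.

Among later works, Cozzi \cite{Cozzi} obtains uniform convergence for
H\"older continuous solutions of the aggregation equation from a uniqueness
argument in a Zygmund space. Lagouti\`ere, Santambrogio, and Tran Tien
\cite{LST} prove convergence in the Wasserstein distance for Lipschitz
potentials, a class that excludes $\Phi$. For a different Keller--Segel
system, with logistic sensitivity and Bessel potential, Cen and Yin
\cite{CY} obtain the sharp exponent $1/2$ in $L^\infty$, using Besov
bounds that are uniform in the viscosity.

We prove $(VV)$ and $(VV)_\infty$ with no evolution equation for $\ww$ and
no modulus of continuity for $\rho^\nu$. The idea is to compare
$\rho^\nu(t)$ to $e^{\nu t\Delta}\rho^0(t)$. Because
\begin{equation}\label{e:Key}
(\partial_t-\nu\Delta)\big(e^{\nu t\Delta}\rho^0(t)\big)
   =e^{\nu t\Delta}\partial_t\rho^0(t),
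\end{equation}
the equation for the difference does not contain the term
$\nu\Delta\rho^0$, which would have to be integrated by parts. We are
therefore not tied to $L^2$, and can measure the difference in a norm
strong enough to control the velocity by itself.

Sections~\ref{S:Viscous} and~\ref{S:Inviscid} supply the two facts we need
about the solutions: $\rho^\nu$ is bounded in that norm, and $\rho^0$ and
$\vv^0$ are Lipschitz. The arguments there are standard, the second being
the bootstrap familiar from the 2D Euler equations \cite{MP}. We make the
comparison in Section~\ref{S:Density}, obtaining $(VV)_\infty$ with the
larger exponent $1/2$. Smoothing at the scale $\sqrt{\nu t}$ is an old
device, going back at least to Kuznetsov \cite{Kuznetsov}, and the
commutator that appears is that of Friedrichs \cite{Friedrichs} and
DiPerna and Lions \cite{DL}. In Section~\ref{S:Velocity} we deduce $(VV)$
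from Plancherel's theorem.

The definitions of the solutions and of the corrector are those of
\cite{CGK}, but no result of \cite{CGK} enters the proof. Our theorems
apply to any solutions meeting the definitions, so we do not revisit the
question of existence.

\bigskip

The following assumptions and notation are in force from here on.

The initial density $\rho_0$ is Lipschitz and compactly supported, $T$
satisfies \eqref{e:T}, $0<\nu\le1$, and $0\le t\le T$. Constants $C$ may
depend on $d$, $\sigma_1$, $\sigma_2$, $T$, the inviscid solution $\rho^0$,
and the function $g_0$ of Definition~\ref{D:Corrector}, but never on
$\nu$, $\rho^\nu$, or $t$. An unadorned $\norm{\cdot}$ is the norm of
$L^2(\R^d)$.

With $\jb{x}=(1+\abs{x}^2)^{1/2}$, let $Y$ be the space with norm
\[
\norm{f}_Y=\norm{f}_{L^\infty}+\norm{\jb{x}f}_{L^1}.
\]
This norm dominates every $L^p$-norm, and
$\norm{gf}_Y\le\norm{g}_{L^\infty}\norm{f}_Y$. Since $\nabla\Phi$ is
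integrable on the unit ball and bounded off it,
\begin{equation}\label{e:vBound}
\norm{\nabla\Phi*f}_{L^\infty}
  \le C\norm{f}_{L^1\cap L^\infty}\le C\norm{f}_Y .
\end{equation}

\section{The viscous problem}\label{S:Viscous}

\noindent We work with the weak solutions of Definition 2.1 of \cite{CGK}.

\begin{definition}\label{D:Weak}
Let $\E$ be the set of
\[
u\in L^\infty(0,T;L^1\cap L^\infty)\cap C([0,T];L^2)\cap L^2(0,T;H^1)
\]
for which $\partial_tu\in L^2(0,T;H^{-1})$. A weak solution to $(GAG_\nu)$
is a function $\rho^\nu\in\E$ with $\rho^\nu(0)=\rho_0$ that satisfies the
equation in the sense of distributions.
\end{definition}

For such a solution, $\vv^\nu$ and $\dv\vv^\nu=\sigma_1\rho^\nu$ are
bounded. We need bounds that do not depend on $\nu$.

\subsection{The linear problem}

\begin{prop}\label{P:Linear}
Let $\bb$, $\dv\bb$, and $c$ be bounded on $(0,T)\times\R^d$, let
$f\in L^\infty(0,T;L^1\cap L^\infty)$, and suppose that $u\in\E$ satisfies
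\[
\partial_tu+\bb\cdot\nabla u-\nu\Delta u=cu+f .
\]
Then for $Z=L^\infty$, $L^1$, or $Y$,
\begin{equation}\label{e:Linear}
\norm{u(t)}_Z\le e^{K_Zt}
   \Big(\norm{u(0)}_Z+\int_0^t\norm{f(s)}_Z\,ds\Big),
\end{equation}
where
\[
K_{L^\infty}=\norm{c}_{L^\infty},\qquad
K_{L^1}=K_{L^\infty}+\norm{\dv\bb}_{L^\infty},\qquad
K_Y=K_{L^1}+\norm{\bb}_{L^\infty}+d .
\]
Moreover,
\begin{equation}\label{e:Energy}
\frac{d}{dt}\norm{u}^2+2\nu\norm{\nabla u}^2
   =\int(\dv\bb+2c)u^2+2\int fu .
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda\in C^2(\R)$ be convex with $\lambda(0)=\lambda'(0)=0$, and let
$\varphi=\varphi(x)>0$ be smooth and bounded, with bounded first and
second derivatives. As $u$ is bounded, $\lambda'(u)\varphi$ lies in
$L^2(0,T;H^1)$. Pairing it with the equation gives
\begin{equation}\label{e:Convex}
\frac{d}{dt}\int\lambda(u)\varphi
  +\nu\int\lambda''(u)\abs{\nabla u}^2\varphi
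=\int\lambda(u)\big(\dv(\varphi\bb)+\nu\Delta\varphi\big)
  +\int\lambda'(u)(cu+f)\varphi .
\end{equation}
The chain rule in time is justified by mollifying $u$ in $t$, and the
integrations by parts by the fact that $\lambda(u)\in W^{1,1}(\R^d)$ for
almost every $t$.

Take $\varphi=1$ and $\lambda(r)=\abs{r}^p$, $p\ge2$. For $p=2$ we get
\eqref{e:Energy}. In general, we get
\[
\frac{d}{dt}\norm{u}_{L^p}^p
\le\big(\norm{\dv\bb}_{L^\infty}+p\norm{c}_{L^\infty}\big)\norm{u}_{L^p}^p
   +p\norm{f}_{L^p}\norm{u}_{L^p}^{p-1}.
\]
Hence \eqref{e:Linear} holds in $L^p$ with the constant
$\norm{c}_{L^\infty}+p^{-1}\norm{\dv\bb}_{L^\infty}$. Letting
$p\to\infty$ settles the case $Z=L^\infty$.

Next take $\lambda(r)=(r^2+\varepsilon^2)^{1/2}-\varepsilon$, so that
$0\le\lambda(r)\le\abs{r}$ and $\abs{\lambda'}\le1$, and suppose that
\[
\dv(\varphi\bb)+\nu\Delta\varphi+\abs{c}\varphi\le K\varphi
\]
for some $K\ge0$. Integrate \eqref{e:Convex} in time and let
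$\varepsilon\to0$. By dominated convergence,
\[
\norm{\varphi u(t)}_{L^1}\le\norm{\varphi u(0)}_{L^1}
  +\int_0^t\big(K\norm{\varphi u}_{L^1}+\norm{\varphi f}_{L^1}\big),
\]
so Gronwall's lemma gives \eqref{e:Linear} for the norm
$\norm{\varphi\,\cdot\,}_{L^1}$ with the constant $K$. The choice
$\varphi=1$ settles the case $Z=L^1$. For $\delta>0$, the weight
$\varphi=\jb{x}/(1+\delta\jb{x})$ satisfies
$\abs{\nabla\varphi}\le\varphi$ and $\Delta\varphi\le d\varphi$, and so
allows $K=K_Y$. Letting $\delta\downarrow0$ by monotone convergence and
adding the $L^\infty$ bound settles the case $Z=Y$.
\end{proof}

\subsection{The nonlinear problem}

\begin{prop}\label{P:Viscous}
Every weak solution to $(GAG_\nu)$ satisfies
$\norm{\rho^\nu(t)}_Y+\norm{\vv^\nu(t)}_{L^\infty}\le C$.
\end{prop}

\begin{proof}
We apply \eqref{e:Linear} with $u=\rho^\nu$ and $\bb=\vv^\nu$. Choosing
$c=0$, $f=\sigma_2(\rho^\nu)^2$, and $Z=L^\infty$ gives
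\[
\norm{\rho^\nu(t)}_{L^\infty}\le y(t):=\norm{\rho_0}_{L^\infty}
  +\abs{\sigma_2}\int_0^t\norm{\rho^\nu(s)}_{L^\infty}^2\,ds .
\]
Thus $y'\le\abs{\sigma_2}y^2$, and
$y(t)\le y(0)/(1-\abs{\sigma_2}y(0)T)$ by \eqref{e:T}. Now choose
$c=\sigma_2\rho^\nu$ and $f=0$. We have just shown that $K_{L^1}\le C$, so
$\norm{\rho^\nu}_{L^1}\le C$, and $\norm{\vv^\nu}_{L^\infty}\le C$ by
\eqref{e:vBound}. Then $K_Y\le C$ as well, so $\norm{\rho^\nu}_Y\le C$.
\end{proof}

\section{The inviscid problem}\label{S:Inviscid}

\noindent We recall two classical bounds on the Newtonian potential. For
$\abs{x-y}\le1$ and $0<\gamma<1$,
\begin{align}
\abs{\nabla\Phi*f(x)-\nabla\Phi*f(y)}
  &\le C\norm{f}_{L^1\cap L^\infty}\abs{x-y}\,(1-\log\abs{x-y}),
  \label{e:LL}\\
\norm{\nabla(\nabla\Phi*f)}_{L^\infty}
  &\le C_\gamma\big(\norm{f}_{L^1}+\norm{f}_{C^\gamma}\big).
  \label{e:Schauder}
\end{align}
The first comes from using $\abs{\nabla\Phi(z)}\le C\abs{z}^{1-d}$ within
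distance $2\abs{x-y}$ of $x$ and $\abs{\nabla^2\Phi(z)}\le C\abs{z}^{-d}$
elsewhere, as is done for $d=2$ in Lemma 8.1 of \cite{MB}. The second can
be read off from the formula (see Lemma 4.2 of \cite{GT})
\[
\partial_i(\partial_j\Phi*f)(x)=\frac{\delta_{ij}}{d}f(x)
 +\int\partial_i\partial_j\Phi(z)
   \big(f(x-z)-f(x)\mathbf{1}_{\{\abs{z}<1\}}\big)\,dz .
\]

The inviscid solution in \cite{CGK} is Lagrangian, in the following sense
(Definition 5.1 there).

\begin{definition}\label{D:Lagrangian}
Let $\rho^0\in L^\infty(0,T;L^1\cap L^\infty)\cap C([0,T];L^2)$. The field
$\vv^0=\sigma_1\nabla\Phi*\rho^0$ is bounded, continuous, and
log-Lipschitz in $x$, and therefore generates a flow of homeomorphisms
$X(t,\cdot)$. We call $\rho^0$ a Lagrangian solution to $(GAG_0)$ if
\begin{equation}\label{e:Lagrangian}
\rho^0(t,X(t,x))=\frac{\rho_0(x)}{1-\sigma_2t\rho_0(x)}
\quad\text{on }[0,T]\times\R^d .
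\end{equation}
\end{definition}

\begin{prop}\label{P:Inviscid}
A Lagrangian solution $\rho^0$ is Lipschitz and compactly supported on
$[0,T]\times\R^d$, its velocity satisfies
$\norm{\nabla\vv^0(t)}_{L^\infty}\le C$, and
$\partial_t\rho^0+\vv^0\cdot\nabla\rho^0=\sigma_2(\rho^0)^2$ almost
everywhere.
\end{prop}

\begin{proof}
The support is compact because $\vv^0$ is bounded. By \eqref{e:T}, the
right-hand side of \eqref{e:Lagrangian} is bounded and Lipschitz in
$(t,x)$, so the regularity of $\rho^0$ comes down to that of the inverse
flow $X^{-1}$.

Let $r(t)$ be the distance between two distinct trajectories. By
\eqref{e:LL}, $h=1+\log^+(1/r)$ satisfies $\abs{h'}\le Ch$, so
$h(0)\ge\gamma h(t)$ with $\gamma=e^{-CT}$. It follows that
\[
\abs{X^{-1}(t,x)-X^{-1}(t,y)}\le e\abs{x-y}^\gamma
\]
whenever the right-hand side is less than $1$. Hence
$\norm{\rho^0(t)}_{C^\gamma}\le C$, and \eqref{e:Schauder} bounds
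$\nabla\vv^0$. Gronwall's lemma now shows that $X$ and $X^{-1}$ are
Lipschitz in $x$, uniformly in $t$. They are then Lipschitz in $t$ as
well, since $\vv^0$ is bounded. Thus $\rho^0$ is Lipschitz.
Differentiating \eqref{e:Lagrangian} in $t$ gives the equation at each
point where $\rho^0$ is differentiable.
\end{proof}

\section{The vanishing viscosity limit for the density}\label{S:Density}

\noindent Let $\rho^\nu$ be any weak solution to $(GAG_\nu)$ and $\rho^0$
any Lagrangian solution to $(GAG_0)$. We write $S=e^{\nu t\Delta}$. When
$f$ depends on time, $Sf$ stands for $t\mapsto e^{\nu t\Delta}f(t)$.

\begin{theorem}\label{T:Density}
We have
\begin{equation}\label{e:Main}
\norm{(\rho^\nu-S\rho^0)(t)}_Y\le Ct\sqrt{\nu t}
\end{equation}
and
\begin{equation}\label{e:mu}
\norm{\mu(t)}_Y^2+\nu\int_0^t\norm{\nabla\mu(s)}^2\,ds\le C\nu t .
\end{equation}
In particular, $\norm{\mu(t)}_{L^\infty}\le C\sqrt{\nu t}$, and
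$(VV)_\infty$ holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:Inviscid}, $\rho^0$, $\nabla\rho^0$, and
$\partial_t\rho^0$ are bounded in $Y$, and hence in $L^2$. The product
rule, applied to $e^{-\nu t\abs{\xi}^2}\widehat{\rho^0}(t,\xi)$, gives
\eqref{e:Key}, and it follows that $S\rho^0\in\E$. So
$u:=\rho^\nu-S\rho^0$ lies in $\E$ and satisfies
\[
\partial_tu+\vv^\nu\cdot\nabla u-\nu\Delta u=f,\qquad u(0)=0,
\]
where
$f=\sigma_2(\rho^\nu)^2-S\partial_t\rho^0-\vv^\nu\cdot S\nabla\rho^0$.
Substituting for $\partial_t\rho^0$ from the inviscid equation,
\begin{align*}
f={}&\sigma_2(\rho^\nu+\rho^0)\mu-\ww\cdot S\nabla\rho^0\\
&+\sigma_2\big[(\rho^0)^2-S\big((\rho^0)^2\big)\big]
 +\big[S(\vv^0\cdot\nabla\rho^0)-\vv^0\cdot S\nabla\rho^0\big].
\end{align*}

We bound $f$ with the help of Lemma~\ref{L:Heat}, below. The first line
has $Y$-norm at most $C\norm{\mu}_Y$, because
$\norm{\rho^\nu+\rho^0}_{L^\infty}\le C$,
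$\norm{\ww}_{L^\infty}\le C\norm{\mu}_Y$, and
$\norm{S\nabla\rho^0}_Y\le C$. Since $(\rho^0)^2$ and $\vv^0$ are
Lipschitz, the two brackets have $Y$-norm at most $C\sqrt{\nu t}$, by
\eqref{e:Heat2} and \eqref{e:Heat3}, respectively. Also, by
\eqref{e:Heat2},
\begin{equation}\label{e:muu}
\norm{\mu-u}_Y=\norm{S\rho^0-\rho^0}_Y\le C\sqrt{\nu t}.
\end{equation}
Altogether,
\begin{equation}\label{e:f}
\norm{f(t)}_Y\le C\norm{u(t)}_Y+C\sqrt{\nu t}.
\end{equation}

Apply \eqref{e:Linear} with $\bb=\vv^\nu$, $c=0$, and $Z=Y$. By
Proposition~\ref{P:Viscous}, $K_Y\le C$ and $\norm{u}_Y$ is bounded on
$[0,T]$. We obtain
\[
\norm{u(t)}_Y\le Ct\sqrt{\nu t}+C\int_0^t\norm{u(s)}_Y\,ds,
\]
and Gronwall's lemma gives \eqref{e:Main}.

It now follows from \eqref{e:muu} and \eqref{e:f} that $u$, $\mu$, and $f$
all have $Y$-norm at most $C\sqrt{\nu t}$. Hence, by \eqref{e:Energy},
\[
2\nu\int_0^t\norm{\nabla u}^2
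  \le\int_0^t\big(C\norm{u}^2+2\norm{f}\norm{u}\big)\le C\nu t .
\]
As $\norm{\nabla\mu}\le\norm{\nabla u}+2\norm{\nabla\rho^0}
\le\norm{\nabla u}+C$, this proves \eqref{e:mu}. Finally, $(VV)_\infty$
follows because $2\beta/(2\beta+d)<1/2$ and $\nu t\le T$.
\end{proof}

It remains to prove the bounds on the heat kernel that were just used.

\begin{lemma}\label{L:Heat}
Let $h\in Y$ and let $g$ be bounded and Lipschitz on $\R^d$. Then
\begin{align}
\norm{Sh}_Y&\le C\norm{h}_Y,\label{e:Heat1}\\
\norm{Sg-g}_Y&\le C\sqrt{\nu t}\,\norm{\nabla g}_Y,\label{e:Heat2}\\
\norm{S(gh)-gSh}_Y&\le C\sqrt{\nu t}\,
   \norm{\nabla g}_{L^\infty}\norm{h}_Y.\label{e:Heat3}
\end{align}
\end{lemma}

\begin{proof}
The three functions on the left are the averages in $z$ of
\[
h(x-z),\qquad -\int_0^1z\cdot\nabla g(x-sz)\,ds,\qquad
\big(g(x-z)-g(x)\big)h(x-z)
\]
against the probability density
$G(z)=(4\pi\nu t)^{-d/2}e^{-\abs{z}^2/(4\nu t)}$. Since
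$\jb{x+z}\le(1+\abs{z})\jb{x}$, translation by $z$ multiplies the $Y$-norm
by at most $1+\abs{z}$. The three bounds follow, because $\nu t\le T$ and
so
\[
\int\abs{z}(1+\abs{z})G(z)\,dz\le C(\sqrt{\nu t}+\nu t)\le C\sqrt{\nu t}.
\qedhere
\]
\end{proof}

\section{Total mass and the vanishing viscosity limit for the velocity}
\label{S:Velocity}

\noindent Write $m(f)=\int_{\R^d}f$ for the total mass of $f$. In the
plane, $\ww$ has infinite energy unless $m(\mu)=0$. The corrector of
\cite{CGK} removes this mass.

\begin{definition}\label{D:Corrector}
For $d\ge3$, set $\bth^\nu=0$. For $d=2$, fix a radial function
$g_0\in C_c^\infty(\R^2)$ with $m(g_0)=1$, and set
\[
\bth^\nu(t)=\sigma_1m(\mu(t))\,\nabla\Phi*g_0 .
\]
\end{definition}

\begin{theorem}\label{T:Velocity}
Both bounds in $(VV)$ hold. If $\sigma_1+\sigma_2=0$ then $\bth^\nu=0$.
\end{theorem}

\begin{proof}
Let $\widetilde\mu=\mu$ if $d\ge3$ and $\widetilde\mu=\mu-m(\mu)g_0$ if
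$d=2$. Then $\ww-\bth^\nu=\sigma_1\nabla\Phi*\widetilde\mu$, and
$m(\widetilde\mu)=0$ if $d=2$. Lemma~\ref{L:H1}, below, gives
\[
\norm{\ww-\bth^\nu}_{H^1}\le C\norm{\widetilde\mu}_Y\le C\norm{\mu}_Y .
\]
Since also $\norm{\mu}\le\norm{\mu}_Y$, the first bound in $(VV)$ follows
from \eqref{e:mu}.

The operator $S$ preserves total mass, so by \eqref{e:Main},
\[
\abs{m(\mu)}=\abs{m(\rho^\nu-S\rho^0)}\le C\nu^{1/2}t^{3/2}.
\]
By \eqref{e:vBound}, $\nabla\Phi*g_0$ is bounded, as is each of its
derivatives. This gives the second bound in $(VV)$.

If $\sigma_1+\sigma_2=0$ then
$\partial_t\rho^\nu+\dv(\rho^\nu\vv^\nu)=\nu\Delta\rho^\nu$. Test this
against $a(x/R)$, where $a\in C_c^\infty(\R^d)$, $a(0)=1$, and $R\ge1$. As
$\rho^\nu$ and $\rho^\nu\vv^\nu$ are bounded in $L^1$,
\[
\Big\lvert\int(\rho^\nu(t)-\rho_0)\,a(x/R)\,dx\Big\rvert\le\frac{C}{R}.
\]
Letting $R\to\infty$ gives $m(\rho^\nu(t))=m(\rho_0)$. The same argument
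applies to $\rho^0$, so $m(\mu)=0$ and $\bth^\nu=0$.
\end{proof}

The next lemma completes the proof.

\begin{lemma}\label{L:H1}
Let $f\in Y$, and assume that $d\ge3$ or $m(f)=0$. Then
$\norm{\nabla\Phi*f}_{H^1}\le C\norm{f}_Y$.
\end{lemma}

\begin{proof}
Let $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The Fourier transform
of $\nabla\Phi*f$ is the locally integrable function
$-i\xi\abs{\xi}^{-2}\widehat f(\xi)$, so by Plancherel's theorem,
\[
\norm{\nabla\Phi*f}_{H^1}^2\le2\norm{f}^2
 +\int_{\abs{\xi}\le1}\frac{\abs{\widehat f(\xi)}^2}{\abs{\xi}^2}\,d\xi .
\]
If $d\ge3$ then $\abs{\xi}^{-2}$ is integrable on the unit ball, and
$\abs{\widehat f}\le\norm{f}_Y$. If $m(f)=0$ then
\[
\abs{\widehat f(\xi)}
 =\Big\lvert\int(e^{-ix\cdot\xi}-1)f(x)\,dx\Big\rvert
 \le\abs{\xi}\,\norm{f}_Y .
\]
In either case the integral over $\abs{\xi}\le1$ is at most
$C\norm{f}_Y^2$.
\end{proof}

\section{Concluding remarks}

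\noindent The rate $\sqrt{\nu t}$ in $L^\infty$ cannot be improved for
Lipschitz data. Take $\rho_0=(1-\abs{x})^+$ and let $x_t=X(t,0)$. By
\eqref{e:T}, the map $r\mapsto r/(1-\sigma_2tr)$ has derivative at least
$1/4$ on $[0,1]$. Since $X(t,\cdot)$ is Lipschitz, \eqref{e:Lagrangian}
gives
\[
\rho^0(t,x_t)-\rho^0(t,x_t-z)\ge C^{-1}\min\{\abs{z},1\}.
\]
Averaging against $G$, we find that
$\norm{(\rho^0-S\rho^0)(t)}_{L^\infty}\ge C^{-1}\sqrt{\nu t}$. By
\eqref{e:Main}, $\norm{\mu(t)}_{L^\infty}\ge(C^{-1}-Ct)\sqrt{\nu t}$, which
matches the upper bound for small $t$.

Section 5 of \cite{CGK} asks whether, for small $\nu$, viscous solutions
last as long as the inviscid one. Theorem~\ref{T:Density} shows that they
do when $\rho_0$ is Lipschitz and compactly supported. Let $\sigma_2\ne0$,
and in place of \eqref{e:T} assume only that $\rho^0$ is a Lagrangian
solution on $[0,T]$ with $T\sup(\sigma_2\rho_0)<1$.
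Proposition~\ref{P:Inviscid} is unaffected. The only other use of
\eqref{e:T} in proving Theorem~\ref{T:Density} was to bound
$\norm{\rho^\nu}_{L^\infty}$. Put $M=1+\sup\abs{\rho^0}$. Any weak solution
on $[0,T']$, $T'\le T$, that is bounded by $2M$ then satisfies
\eqref{e:mu}, with $C$ independent of $T'$, and so is in fact bounded by
$M$ once $C\nu T\le1$. For this remark only, we invoke Theorem 2.4 of
\cite{CGK}: integrable data bounded by $M$ yield a weak solution that is
bounded by $2M$ for a time $(2\abs{\sigma_2}M)^{-1}$. Restarting finitely
many times produces a solution on $[0,T]$, and Theorems~\ref{T:Density}
and~\ref{T:Velocity} hold for it.

\begin{thebibliography}{99}

\bibitem{CY}
Y.~Cen and Z.~Yin,
\emph{Inviscid limit for the hyperbolic Keller--Segel equations in
$B^1_{\infty,1}$}, preprint (2026), arXiv:2610.41670.

\bibitem{Cozzi}
E.~Cozzi,
\emph{Uniqueness for active scalar equations in a Zygmund space},
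Asymptot. Anal. \textbf{130} (2022), 531--551.

\bibitem{CGK}
E.~Cozzi, G.-M.~Gie, and J.~P.~Kelliher,
\emph{The aggregation equation with Newtonian potential},
arXiv:1608.01348 (2016). Revised as \emph{The aggregation equation with
Newtonian potential: the vanishing viscosity limit},
J. Math. Anal. Appl. \textbf{453} (2017), 841--893.

\bibitem{DL}
R.~J.~DiPerna and P.-L.~Lions,
\emph{Ordinary differential equations, transport theory and Sobolev
spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Friedrichs}
K.~O.~Friedrichs,
\emph{The identity of weak and strong extensions of differential
operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{Kuznetsov}
N.~N.~Kuznetsov,
\emph{Accuracy of some approximate methods for computing the weak
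solutions of a first-order quasi-linear equation},
USSR Comput. Math. Math. Phys. \textbf{16} (1976), no.~6, 105--119.

\bibitem{LST}
F.~Lagouti\`ere, F.~Santambrogio, and S.~Tran Tien,
\emph{Vanishing viscosity limit for aggregation-diffusion equations},
J. \'Ec. polytech. Math. \textbf{11} (2024), 1123--1179.

\bibitem{MB}
A.~J.~Majda and A.~L.~Bertozzi,
\emph{Vorticity and Incompressible Flow},
Cambridge University Press, 2002.

\bibitem{MP}
C.~Marchioro and M.~Pulvirenti,
\emph{Mathematical Theory of Incompressible Nonviscous Fluids},
Springer, 1994.

\end{thebibliography}

\end{document}
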